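# A Short Proof of Age-Optimal Sampling and Scheduling in Multi-Source Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the problem of keeping several sources fresh over one channel with random delay. Bedewy, Sun, Kompella and Shroff showed that the total average age is minimized by the Maximum Age First (MAF) scheduler together with a threshold-based sampler computed by relative value iteration (RVI). We give a short proof that invokes no theorem on stochastic orders or Markov decision processes. The main observation is that a threshold sampler forgets its past: with $m$ sources, $2m$ consecutive services of maximal length drive the ages to one fixed vector. Hence RVI contracts, and a telescoping sum shows that its limit is optimal. The proof covers every non-decreasing age penalty and shows that no aperiodicity transformation is needed.

## 1 Introduction

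The *age of information* is the time since the generation of the newest update held by a receiver [3]. For a single source that generates updates at will, it can pay to leave the channel idle before taking the next sample [4, 5]. For several symmetric sources with exogenous packets, sample-path comparisons show that the oldest source should be served first [6, 7].

Bedewy, Sun, Kompella and Shroff [1] joined these two lines of work. Their main theorem states that the MAF scheduler and a threshold-based sampler jointly minimize the total average age (TaA). The journal version [2] extends it to non-decreasing age penalties. Their proof first compares schedulers in the stochastic order and removes the ratio in the objective by a Dinkelbach transformation [10]. It then shows that the resulting decision process is communicating, and takes a solution of Bellman's equation from average-cost theory [11]. The threshold comes last, through a discounted problem and a vanishing-discount limit. Convergence of RVI is quoted under an aperiodicity condition. Later work on correlated sources [8] reduces to the same sampling problem, and RVI can fail to converge in a related sampling model [9].

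We reverse this order. The threshold is established first, for each iterate of RVI, and is then used to solve Bellman's equation. Our contributions are as follows.

- We prove the optimality of MAF by noting that it retains the $m$ newest timestamps (Proposition 1).
- We show that the threshold forces the system to regenerate (Lemma 2). This one fact replaces the communication argument, the quoted existence theorem, the discounted problem and the aperiodicity condition. The main theorem of [1], in the generality of [2], follows (Theorem 1).
- We deduce that the algorithm of [1] terminates, and that its output is exactly optimal once its tolerances are small (Corollary 1).

The state description, the threshold and the monotonicity argument behind it are from [1, 2]. That a uniformly reachable state makes RVI converge is due to White [12]; see also [13]. Lemma 1 is a ratio form of the bounds in [14, 15]. We prove these facts in the few lines they require. Runs of failed transmissions have been used to reach a common state in slotted age models, e.g., in [16]. Here slow services alone do not suffice, because the state also records past waiting times. To our knowledge, using the threshold to erase that record is new.

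## 2 Model and Formulation

### 2.1 Notations

Vectors are ordered coordinatewise and functions pointwise. For a function $h$ on a finite set, let $\|h\|=\max|h|$ and $\operatorname{sp}(h)=\max h-\min h$.

### 2.2 System Model

There are $m$ sources, and the channel carries one packet at a time. Let $D_0=0$. At time $D_i$ the controller chooses a source $r_{i+1}$ and a waiting time $Z_i\in\mathcal Z$. Packet $i+1$ is generated at $S_{i+1}=D_i+Z_i$ and delivered at $D_{i+1}=S_{i+1}+Y_{i+1}$.

The set $\mathcal Z\subset[0,\infty)$ is finite and contains $0$ (the latter is implicit in [1] and explicit in [2]). The service times $Y_i$ are i.i.d. copies of a random variable $Y\ge0$ with finite support and mean $\mu>0$. Let $\bar y$ be the largest point of that support, and let $\tau=\mu+\max\mathcal Z$.

The age $\Delta_l(t)$ of source $l$ is $t$ minus the generation time, or *timestamp*, of its newest delivered packet. The initial ages are given. Deliveries at the same instant are processed in order of their indices.

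### 2.3 Decision Policies

A policy consists of a scheduler $\pi=(r_1,r_2,\dots)$ and a sampler $f=(Z_0,Z_1,\dots)$. All causal policies are allowed. That is, $(r_{i+1},Z_i)$ may depend on $Y_1,\dots,Y_i$ and on a random seed independent of the service times.

### 2.4 Optimization Problem

Fix a non-decreasing $g:[0,\infty)\to\mathbb R$, and let $R_n=\sum_{l=1}^m\int_0^{D_n}g(\Delta_l(t))\,dt$. The problem is to attain

$$
\Delta_{\rm opt}=\inf_{\pi,f}\Delta_{\rm avg}(\pi,f),
\qquad
\Delta_{\rm avg}(\pi,f)=\limsup_{n\to\infty}\frac{\mathbb E[R_n]}{\mathbb E[D_n]}. \tag{1}
$$

The TaA of [1] is the case $g(x)=x$.

## 3 Optimal Decision Policy

We first settle the scheduler and then construct the sampler.

### 3.1 Optimal Scheduling Strategy

The MAF scheduler $\pi_{\rm MAF}$ always serves a source of largest age.

**Proposition 1.** *Replacing the scheduler of any policy by $\pi_{\rm MAF}$, while keeping its waiting times, does not increase $\Delta_{\rm avg}$.*

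*Proof.* The new policy is causal, since its waiting times are the same functions of the seed and the past service times. It has the same $S_i$ and $D_i$.

List the $m$ initial timestamps in non-decreasing order, followed by $S_1\le S_2\le\cdots$. After $i$ deliveries, every scheduler holds $m$ of the first $m+i$ entries. MAF always discards an oldest timestamp, so it holds the last $m$ of them. It therefore minimizes $\sum_l g(\Delta_l(t))$ at every $t$ on every sample path. ∎

From now on the scheduler is MAF, and we write $\Delta_{\rm avg}(f)$.

### 3.2 Optimal Sampler for Problem (1)

#### 3.2.1 The dynamic programming problem

Stage $i$ is the interval $[D_i,D_{i+1})$.

- **States.** The state $\mathbf s(i)=(s_1,\dots,s_m)$ lists the ages after delivery $i$, largest first.
- **Transitions.** A wait $z$ and a service time $y$ lead from $\mathbf s$ to
$$F(\mathbf s,z,y)=(s_2+z+y,\ \dots,\ s_m+z+y,\ y).$$
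After $m$ stages, the state depends only on the last $m$ pairs $(z,y)$. Hence the set $\mathcal S$ of states reachable from $\mathbf s(0)$ is finite.
- **Cost.** The expected penalty in a stage is
$$c(\mathbf s,z)=\mathbb E\sum_{l=1}^m\int_0^{z+Y}g(s_l+t)\,dt .$$

For a trial value $\beta$ of $\Delta_{\rm opt}$ and a function $h:\mathcal S\to\mathbb R$, define

$$
Q_h(\mathbf s,z)=c(\mathbf s,z)-\beta(z+\mu)+\mathbb E\,h(F(\mathbf s,z,Y)),
\qquad
Th(\mathbf s)=\min_{z\in\mathcal Z}Q_h(\mathbf s,z).
$$

A stationary deterministic sampler $Z_i=f(\mathbf s(i))$ is *greedy for $(\beta,h)$* if $f(\mathbf s)$ attains this minimum for every $\mathbf s$.

**Lemma 1.** *If $a\le Th-h\le b$ for constants $a,b$, and $f$ is greedy for $(\beta,h)$, then*

$$
\min\{a/\mu,\,a/\tau\}\ \le\ \Delta_{\rm opt}-\beta\ \le\ \Delta_{\rm avg}(f)-\beta\ \le\ \max\{b/\mu,\,b/\tau\}.
$$

*Proof.* Sum the hypothesis over the stages, so that the terms in $h$ telescope. See Appendix A. ∎

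It remains to find $h$ for which $Th-h$ is constant.

#### 3.2.2 Optimal sampler structure

Define the non-decreasing function

$$G(\mathbf s)=\mathbb E\sum_{l=1}^m g(s_l+Y).$$

For $g(x)=x$, the condition $G(\mathbf s)\ge\beta$ reads $\sum_l s_l\ge\beta-m\mu$, which is the threshold test of [1].

**Proposition 2.** *If $h$ is non-decreasing, then so is $Th$, and $z=0$ minimizes $Q_h(\mathbf s,\cdot)$ whenever $G(\mathbf s)\ge\beta$.*

*Proof.* Both $c$ and $F$ are non-decreasing in $\mathbf s$, which gives the first claim. Since $F$ is also non-decreasing in $z$,

$$
Q_h(\mathbf s,z)-Q_h(\mathbf s,0)\ \ge\ \mathbb E\sum_{l=1}^m\int_Y^{Y+z}g(s_l+t)\,dt-\beta z\ \ge\ z\,(G(\mathbf s)-\beta).\qquad ∎
$$

Thus every non-decreasing $h$ has a greedy sampler that does not wait when $G(\mathbf s)\ge\beta$. We call any such sampler *threshold-based for $(\beta,h)$*.

The next lemma is the heart of the proof. Let

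$$\bar{\mathbf s}=(m\bar y,\ \dots,\ 2\bar y,\ \bar y)$$

be the state produced by $m$ services of length $\bar y$ without waiting. Let $\Delta_{\rm zw}$ be the value of $\Delta_{\rm avg}$ for the zero-wait sampler.

**Lemma 2.**

1. *We have $m\,g(0)\le\Delta_{\rm opt}\le\Delta_{\rm zw}\le G(\bar{\mathbf s})$.*
2. *Let $\beta\le G(\bar{\mathbf s})$. Suppose that a sampler, stationary or not, never waits when $G(\mathbf s)\ge\beta$. Then $2m$ consecutive services of length $\bar y$ lead from any state to $\bar{\mathbf s}$.*

*Proof.* In part 1, only the last inequality needs an argument. Under zero wait, the $l$-th smallest age at the start of a stage $i\ge m$ is $Y_{i-l+1}+\dots+Y_i$. It grows by at most $\bar y$ during the stage, so it never exceeds $l\bar y+Y_i$. Hence

$$R_{i+1}-R_i\le Y_{i+1}\sum_{l=1}^m g(l\bar y+Y_i).$$

By independence, the right side has mean $\mu G(\bar{\mathbf s})$, while each stage has mean length $\mu$.

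For part 2, whenever the last $m$ services all had length $\bar y$, the state satisfies $\mathbf s\ge\bar{\mathbf s}$, whatever the waits were. Then $G(\mathbf s)\ge G(\bar{\mathbf s})\ge\beta$, so the next wait is zero. The last $m$ of the $2m$ services therefore start without waiting, and they produce $\bar{\mathbf s}$. ∎

Fix any reference state $\mathbf o\in\mathcal S$. RVI is the recursion

$$
h_0=0,\qquad J_n=Th_n(\mathbf o),\qquad h_{n+1}=Th_n-J_n. \tag{2}
$$

By Proposition 2, every $h_n$ is non-decreasing. Hence imposing $z=0$ wherever $G(\mathbf s)\ge\beta$, as the algorithm of [1] does, changes no iterate.

**Proposition 3.** *If $\beta\le G(\bar{\mathbf s})$, then $h_n$ converges geometrically to a non-decreasing function $h$ that satisfies Bellman's equation $Th=h+\lambda$ for a constant $\lambda$.*

*Proof.* By Lemma 2, any $2m$ threshold-based decisions end in $\bar{\mathbf s}$ with probability at least $q=\mathbb P(Y=\bar y)^{2m}$. So $T^{2m}$ shrinks the span of the difference of two non-decreasing functions by the factor $1-q$. See Appendix B. ∎

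We can now prove the main theorem of [1, 2].

**Theorem 1.** *For $\beta=\Delta_{\rm opt}$, recursion (2) converges to a non-decreasing solution of $Th=h$. The MAF scheduler and any threshold-based sampler for $(\Delta_{\rm opt},h)$ solve Problem (1) among all causal policies. This sampler is stationary and deterministic, and it does not wait when $G(\mathbf s)\ge\Delta_{\rm opt}$.*

*Proof.* By part 1 of Lemma 2, Proposition 3 applies at $\beta=\Delta_{\rm opt}$ and gives $Th=h+\lambda$. A threshold-based sampler $f$ exists by Proposition 2. For any such $f$, Lemma 1 with $a=b=\lambda$ gives

$$
\min\{\lambda/\mu,\lambda/\tau\}\le0\le\Delta_{\rm avg}(f)-\Delta_{\rm opt}\le\max\{\lambda/\mu,\lambda/\tau\}.
$$

This forces $\lambda=0$, and then $\Delta_{\rm avg}(f)=\Delta_{\rm opt}$. ∎

**Remark 1 (peak age).** The paper [1] also asserts that MAF with zero wait minimizes the average peak age $\limsup_n\frac1n\mathbb E\sum_{i=1}^n\Delta_{r_i}(D_i^-)$. For $m\ge2$ this needs a restriction on the policies, and [2] uses a different metric. Indeed, serving one source forever without waiting gives $2\mu$, whereas MAF gives $(m+1)\mu$.

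The assertion does hold among policies with $\mathbb E[A_n]=o(n)$, where $A_n$ is the total age after delivery $n$. The total age grows at rate $m$ and drops by $\Delta_{r_i}(D_i^-)-Y_i$ at delivery $i$, so

$$\sum_{i=1}^n\Delta_{r_i}(D_i^-)=A_0-A_n+mD_n+\sum_{i=1}^nY_i .$$

For these policies the metric therefore equals $\mu+m\limsup_n\mathbb E[D_n]/n\ge(m+1)\mu$. Equality holds for MAF with zero wait.

## 4 Solving Bellman's Equation with Finite Tolerances

The proof of Theorem 1 is complete. In practice $\Delta_{\rm opt}$ is unknown, and [1] searches for it by bisection as follows.

> **Algorithm 1** (after [1]). The tolerances are $\epsilon_1,\epsilon_2>0$.
>
> 1. Set $L=m\,g(0)$ and $U=\Delta_{\rm zw}$.
> 2. Set $\beta=(L+U)/2$. Run (2) up to the first $n$ with $\|h_{n+1}-h_n\|\le\epsilon_2$.
> 3. If $J_n\ge0$, set $L=\beta$. Otherwise set $U=\beta$.
> 4. If $U-L>\epsilon_1$, go to step 2. Otherwise return a threshold-based sampler $f$ for $(\beta,h_n)$.

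We have corrected misprints in the listing of [1]. There the two bisection branches are interchanged, the inner loop test fails on entry, and the value update has $z$ in place of the chosen wait. The initial value $U=\Delta_{\rm zw}$ is the one suggested in [1]. Any $U\in[\Delta_{\rm opt},G(\bar{\mathbf s})]$ works equally well, and a larger one can first be lowered to $G(\bar{\mathbf s})$.

**Corollary 1.** *Algorithm 1 terminates. With $\eta=\epsilon_1+\epsilon_2/\mu$, its output satisfies*

$$\Delta_{\rm avg}(f)\le\Delta_{\rm opt}+\eta+(\tau\eta+2\epsilon_2)/\mu .$$

*For all sufficiently small tolerances, $f$ is exactly optimal.*

*Proof.* Apply Lemma 1 to the iterate at which each inner loop stops. See Appendix C. ∎

## 5 Conclusion

The joint optimality of the MAF scheduler and the threshold-based sampler rests on two features of the model. MAF keeps the newest timestamps, and a run of slow services switches waiting off and resets the ages. The first settles the scheduler. The second makes RVI converge, which gives both the optimal sampler and the correctness of the algorithm that computes it.

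## References

[1] A. M. Bedewy, Y. Sun, S. Kompella, N. B. Shroff. Age-optimal sampling and transmission scheduling in multi-source systems. *ACM MobiHoc*, 2019. arXiv:1812.09463.

[2] A. M. Bedewy, Y. Sun, S. Kompella, N. B. Shroff. Optimal sampling and scheduling for timely status updates in multi-source networks. *IEEE Trans. Inf. Theory* 67, 2021. arXiv:2001.09863.

[3] S. Kaul, R. D. Yates, M. Gruteser. Real-time status: How often should one update? *IEEE INFOCOM*, 2012.

[4] R. D. Yates. Lazy is timely: Status updates by an energy harvesting source. *IEEE ISIT*, 2015.

[5] Y. Sun, E. Uysal-Biyikoglu, R. D. Yates, C. E. Koksal, N. B. Shroff. Update or wait: How to keep your data fresh. *IEEE Trans. Inf. Theory* 63, 2017.

[6] I. Kadota, E. Uysal-Biyikoglu, R. Singh, E. Modiano. Minimizing the age of information in broadcast wireless networks. *Allerton Conference*, 2016.

[7] Y. Sun, E. Uysal-Biyikoglu, S. Kompella. Age-optimal updates of multiple information flows. *IEEE INFOCOM AoI Workshop*, 2018. Extended by Y. Sun and S. Kompella in arXiv:2310.00243.

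[8] A. Li, E. Uysal. Optimal sampling and scheduling for remote fusion estimation of correlated Wiener processes. arXiv:2510.22288.

[9] A. Li, S. Wu, G. C. F. Lee, S. Sun. From freshness to effectiveness: Goal-oriented sampling for remote decision making. arXiv:2504.19507.

[10] W. Dinkelbach. On nonlinear fractional programming. *Management Science* 13, 1967.

[11] D. P. Bertsekas. *Dynamic Programming and Optimal Control*, Vol. 2. Athena Scientific.

[12] D. J. White. Dynamic programming, Markov chains, and the method of successive approximations. *J. Math. Anal. Appl.* 6, 1963.

[13] A. Federgruen, P. J. Schweitzer, H. C. Tijms. Contraction mappings underlying undiscounted Markov decision problems. *J. Math. Anal. Appl.* 65, 1978.

[14] A. R. Odoni. On finding the maximal gain for Markov decision processes. *Operations Research* 17, 1969.

[15] A. Hordijk, H. C. Tijms. The method of successive approximations and Markovian decision problems. *Operations Research* 22, 1974.

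[16] M. Moltafet, M. Leinonen, M. Codreanu, R. D. Yates. Status update control and analysis under two-way delay. arXiv:2208.06177.

## Appendix A: Proof of Lemma 1

Under any causal sampler, $Y_{i+1}$ is independent of $(\mathbf s(i),Z_i)$. Summing the definition of $Q_h$ over $n$ stages gives

$$
\mathbb E[R_n]-\beta\,\mathbb E[D_n]+\mathbb E\,h(\mathbf s(n))-h(\mathbf s(0))
=\sum_{i=0}^{n-1}\mathbb E\big[Q_h(\mathbf s(i),Z_i)-h(\mathbf s(i))\big].
$$

The right side is at least $na$ for every sampler, and at most $nb$ for $f$. Divide by $\mathbb E[D_n]\in[n\mu,n\tau]$ and let $n\to\infty$. The terms in $h$ on the left vanish because $h$ is bounded. This gives the upper bound for $f$ and the lower bound for every sampler under MAF. By Proposition 1, the lower bound holds for every policy, and hence for $\Delta_{\rm opt}$. The middle inequality follows from the definition of $\Delta_{\rm opt}$. ∎

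## Appendix B: Proof of Proposition 3

Let $v,v'$ be non-decreasing, and put $w=v-v'$. By Proposition 2, each $T^jv'$ is non-decreasing and has a threshold-based sampler. Let $P_j$ be its transition matrix. This sampler attains the minimum in $T(T^jv')$ and is a candidate in $T(T^jv)$, so

$$T^{j+1}v-T^{j+1}v'\le P_j\,(T^jv-T^jv').$$

By part 2 of Lemma 2, every row of $P_{2m-1}\cdots P_0$ puts mass at least $q=\mathbb P(Y=\bar y)^{2m}>0$ on $\bar{\mathbf s}$. Therefore

$$T^{2m}v-T^{2m}v'\le P_{2m-1}\cdots P_0\,w\le q\,w(\bar{\mathbf s})+(1-q)\max w .$$

Exchanging $v$ and $v'$ gives the lower bound $q\,w(\bar{\mathbf s})+(1-q)\min w$. Hence

$$\operatorname{sp}(T^{2m}v-T^{2m}v')\le(1-q)\operatorname{sp}(v-v').$$

Take $v=h_{n+1}$ and $v'=h_n$. Since $T$ commutes with adding constants,

$$\operatorname{sp}(h_{n+2m+1}-h_{n+2m})\le(1-q)\operatorname{sp}(h_{n+1}-h_n).$$

All iterates vanish at $\mathbf o$, so $\|h_{n+1}-h_n\|\le\operatorname{sp}(h_{n+1}-h_n)$. Thus $h_n$ converges geometrically, and its limit $h$ is non-decreasing. Passing to the limit in (2) gives $Th=h+\lambda$ with $\lambda=Th(\mathbf o)$. ∎

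## Appendix C: Proof of Corollary 1

Every trial value satisfies $\beta\le G(\bar{\mathbf s})$, so each inner loop ends by Proposition 3. Each outer pass halves $U-L$, so the algorithm terminates.

When an inner loop ends, (2) gives

$$J_n-\epsilon_2\le Th_n-h_n\le J_n+\epsilon_2 .$$

By Lemma 1, $J_n\ge0$ implies $\Delta_{\rm opt}\ge\beta-\epsilon_2/\mu$, and $J_n<0$ implies $\Delta_{\rm opt}\le\beta+\epsilon_2/\mu$. Hence $L-\epsilon_2/\mu\le\Delta_{\rm opt}\le U+\epsilon_2/\mu$ throughout. The last $\beta$ is an endpoint of the final interval, so $|\beta-\Delta_{\rm opt}|\le\eta$.

In that last pass, the lower bound of Lemma 1 gives $J_n-\epsilon_2\le\tau\eta$. The upper bound therefore applies with $b=\tau\eta+2\epsilon_2$, which proves the stated inequality. There are only finitely many maps $\mathcal S\to\mathcal Z$, so any one whose value is close enough to $\Delta_{\rm opt}$ attains it. ∎
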